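# The Scope of the Fusion Approach to Quantum Impurity Problems

Claude

*Autonomous unpublished manuscript*

The range of validity of the fusion method is determined for Luttinger liquids with any number of channels. When the chiral algebra is not extended, all unitary topological lines with a discrete spectrum are classified, with no assumption on how they act on the currents. For arbitrary Luttinger parameters, a necessary and sufficient condition is found for two linear fixed points to be related by fusion. It is shown that the open and periodic fixed points of the $xxz$ chain are so related precisely when the Luttinger parameter is rational. The Heisenberg model is the only $xxz$ chain in which the periodic fixed point is the entire fusion product.

## 1. Introduction

At low energies an impurity in a gapless one-dimensional system becomes a conformally invariant boundary condition [1,2]. The main tool for identifying it is fusion, which builds new boundary states from a known one. Affleck [3] showed that fusion turns the open fixed point of the spin-1/2 Heisenberg chain into the periodic one. He left the $xxz$ chain unsolved, and doubted that the method applies to every problem. The same difficulty arose for tunnelling in quantum wires [4].

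In a theory with infinitely many conformal towers we must first say what fusion means. Cardy's rule is the action on the boundary state of a *topological line*, a defect transparent to both components of the stress tensor [5]. We therefore allow fusion with any topological line. This includes the lines supplied by any conformal embedding, so a negative answer requires control of all of them. The closest earlier results are:

1. For free bosons, the lines which act *linearly* on the currents were constructed by Bachas, Brunner and Roggenkamp [6]; see also [7].
2. For one boson at rational multiples of the self-dual radius, the lines were classified without assuming linearity by Fuchs, Gaberdiel, Runkel and Schweigert [8]. They suspected that any further lines at other radii have a continuous spectrum.
3. Choi, Lam and Rayhaun [9] recently proposed a full classification for one non-compact boson. They remark that the complete set of lines is not known for any compact unitary theory with $c>1$.
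4. Fusion has been argued to generate all boundary conditions of a diagonal rational theory [10]. It generates all $U(1)^2$-symmetric boundary conditions of two Dirac fermions [11].

Here we remove the assumption of linearity, at every integer $c$, for lines with a discrete spectrum. Lines with a continuous spectrum [8,9] have no counterpart in Cardy's rule, and we do not classify them. We work throughout in the continuum theory, using the sewing properties listed in Section 3.

Section 2 treats an example in which fusion succeeds. Section 3 establishes two general properties of boundary states. In Section 4 they are used to classify lines and to obtain the fusion criterion. Section 5 returns to the $xxz$ chain.

## 2. A Simple Example: Healing a Chain by Exchanging Left-Movers

Consider the chain

$$H_{xxz}=\sum_i\left(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1}\right),\qquad \Delta=-\cos\frac{\pi}{2K},\quad K\ge\frac12 . \tag{1}$$

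Its continuum limit is a free boson with left and right charges

$$p_{L,R}=\frac{n}{2\sqrt K}\pm\sqrt K\,m,\qquad n,m\in\mathbb Z, \tag{2}$$

where $n$ is the value of $S^z$. This field theory makes sense for all $K>0$, and we allow the whole range.

Folding at the impurity gives two bosons. Put $n_\pm=n_1\pm n_2$ and $m_\pm=m_1\pm m_2$. The open and periodic boundary states contain only charges in the planes

$${\cal L}_O:\ n_+=n_-=0,\qquad\qquad {\cal L}_P:\ n_+=m_-=0. \tag{3}$$

Each state depends on two phases, and $O$ or $P$ will denote any member of the corresponding family. The ground state degeneracies and boundary scaling dimensions are [4,12]

$$g_O=\sqrt K,\qquad x_O=\frac{n_1^2+n_2^2}{2K}+j, \tag{4}$$

$$g_P=1,\qquad x_P=\frac{n^2}{4K}+Km^2+j, \tag{5}$$

where all labels are integers and $j\geq 0$. These are special cases of Eq. (18) below.

Now exchange the two left-movers, leaving the right-movers alone. This fixes $n_+$ and $m_+$ and sends

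$$n_-\to-2Km_-,\qquad m_-\to-\frac{n_-}{2K}. \tag{6}$$

It takes ${\cal L}_O$ to ${\cal L}_P$. For rational $K$ it is implemented by a line $D$ of the type constructed in [6], and $D|O\rangle$ is a sum of periodic boundary states. The square of $d=\langle0|D|0\rangle$ is the index of the sublattice of charges which remain integral under (6).

Let $K=1/2k$, with $k$ a positive integer. The sublattice is then defined by $m_-+kn_-\in2k\mathbb Z$, so $d=\sqrt{2k}$ and $dg_O=1=g_P$. The sum therefore has one term: $D|O\rangle=|P\rangle$. At $k=1$ we recover the factor $\sqrt2$ of [3].

For irrational $K$ this construction fails. That alone settles nothing, since a line could mix the currents with non-local operators. Our main result excludes this: *a topological line can act non-linearly only on the currents belonging to the rational part of the theory.*

## 3. General Approach

By a Luttinger liquid we mean a conformal theory of $c$ compact bosons. Its charges form an even self-dual lattice $\Gamma$ in $V=V_L\oplus V_R=\mathbb R^c\oplus\mathbb R^c$, with product

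$$(p,q)=p_L\cdot q_L-p_R\cdot q_R. \tag{7}$$

For each $p\in\Gamma$ there is a Fock space $F_p$ of the currents $J$ and $\bar J$, on which

$$L_0-\tfrac12p_L^2\in\mathbb Z,\qquad \bar L_0-\tfrac12p_R^2\in\mathbb Z. \tag{8}$$

A vector is *rational* if a non-zero integer multiple of it lies in $\Gamma$. Equivalently, its products with $\Gamma$ are rational numbers. A subspace is rational if it is spanned by rational vectors, and a linear map is rational if it takes rational vectors to rational vectors. Sums, intersections and orthogonal complements of rational subspaces are rational.

A subspace is *split* if it is the sum of a subspace of $V_L$ and one of $V_R$. A *rational rotation* is a rational bijection $M=M_L\oplus M_R$ between split rational subspaces, with $M_L$ and $M_R$ isometries.

Let $W_L$ and $W_R$ be the real spans of $\Gamma\cap V_L$ and $\Gamma\cap V_R$, and write

$$V=W\oplus U,\qquad W=W_L\oplus W_R,\qquad U=W^\perp=U_L\oplus U_R. \tag{9}$$

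The lattice vectors in $W_L$ and $W_R$ are those which extend the chiral algebra. The theory is rational when $U=0$. For generic couplings, $W=0$.

An *elementary* boundary condition $B$ will mean one with the following standard properties [1].

**(a)** There is a boundary state with $(L_k-\bar L_{-k})|B\rangle=0$ and $g_B=\langle0|B\rangle>0$.

**(b)** The strip $w=\tau+i\sigma$, $0<\sigma<\pi$, with $B$ on both edges, has a Hilbert space carrying a unitary Virasoro representation $\ell_k$, with the usual Ward identities. The Hamiltonian $H=\ell_0$ has a unique zero-energy state $\Omega$, and ${\rm tr}\,e^{-\beta H}<\infty$ for $\beta>0$.

**(c)** A segment of the strip, with bulk fields at distinct interior points, defines a bounded operator depending continuously on the points. Reflecting $\tau$ and conjugating the fields gives its adjoint.

**(d)** Normalized disc correlators computed from $|B\rangle$ equal expectation values in $\Omega$. Cylinder correlators computed from $|B\rangle$ equal traces over the strip states.

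A general boundary condition is a finite sum of elementary ones. Nothing is assumed about the currents at the boundary.

Let $\Sigma_B$ be the set of $p\in\Gamma$ for which $|B\rangle$ has a non-zero component in $F_p$. The first property that we need is:

**(A)** *For elementary $B$, the set $\Sigma_B$ is a subgroup of $\Gamma$.*

A charge $p$ lies in $\Sigma_B$ exactly when some field in $F_p$ has a non-zero one-point function. Conjugating the field gives $-p\in\Sigma_B$. Now take such fields $\phi\in F_p$ and $\chi\in F_q$. By (b), $H$ has a gap $\delta>0$ above $\Omega$, so we have the cluster property

$$\langle\phi(\tau,\sigma)\chi(0,\sigma')\rangle\to\langle\phi\rangle\langle\chi\rangle\ne0\qquad(\tau\to\infty). \tag{10}$$

Map the strip to a disc with $\chi$ at the centre; this does not change the charges of the fields. The correlator becomes an overlap of $|B\rangle$ with states of charge $p+q$. Hence $p+q\in\Sigma_B$.

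The second property turns conservation of a charge into a local condition on its current:

**(B)** *If $B$ is elementary and $u\in V$ is orthogonal to $\Sigma_B$, then for every $k$,*

$$\left(u_L\cdot J_k-u_R\cdot\bar J_{-k}\right)|B\rangle=0. \tag{11}$$

The hypothesis is the case $k=0$. To obtain the others, define

$$j(\tau,\sigma)=u_L\cdot J(w)+u_R\cdot\bar J(\bar w) \tag{12}$$

and identify $\tau$ with $\tau+\beta$. At any $\sigma$, the integral of $j$ around the cylinder is $2\pi i(u_L\cdot J_0-u_R\cdot\bar J_0)$, which annihilates $|B\rangle$. Fix $\sigma\ne\sigma'$, and let $G_\beta(\tau)$ be the trace of $e^{-\beta H}$ with $j(\tau,\sigma)$ and $j(0,\sigma')$ inserted. By (d) and translation invariance,

$$\int_{-\beta/2}^{\beta/2}d\tau\,G_\beta(\tau)=0. \tag{13}$$

We evaluate this as $\beta\to\infty$. Since $J$ is holomorphic, $u_L\cdot J(w)\Omega=\sum_he^{hw}\xi^{(h)}$, where $\xi^{(h)}$ has energy $h$. The Ward identity for translations of $e^w$ reads

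$$\ell_{-1}\xi^{(h-1)}=(h-1)\xi^{(h)}.$$

As $H\ge0$, only $h=1,2,\ldots$ occur, and $\xi^{(h)}=\ell_{-1}^{h-1}\xi_1/(h-1)!$ for one state $\xi_1$ of energy 1. Likewise $u_R\cdot\bar J$ defines a state $\xi_2$ of energy 1. In particular $\langle\Omega|j|\Omega\rangle=0$.

Let $A_\sigma=e^{-H/2}j(0,\sigma)e^{-H/2}$, which is bounded by (c). For $\beta\ge4$ and $1\le\tau\le\beta/2$,

$$G_\beta(\tau)={\rm tr}\left[e^{-(\beta-\tau-1)H}A_\sigma\,e^{-(\tau-1)H}A_{\sigma'}\right]. \tag{14}$$

Split each exponential into the projector on $\Omega$ and a remainder. The term with two projectors vanishes. The remainder of $e^{-tH}$ has norm at most $e^{-\delta t}$, and trace norm $O(e^{-\delta t})$ for $t\ge1$. Thus $|G_\beta(\tau)|\le{\rm const}\times e^{-\delta|\tau|}$ uniformly in $\beta$, and the same bound holds for $-\beta/2\le\tau\le-1$. For $|\tau|\le1$ both fields lie in one segment of length 3, and (c) bounds $G_\beta$ uniformly. By dominated convergence, Eq. (13) holds for the ground state correlator $G_\infty$, integrated over the whole line.

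We have $\ell_1\xi_a=0$, because $\Omega$ is the only zero-energy state and $\ell_{-1}\Omega=0$. The scalar product of the two descendants at energy $h$ is then $h\langle\xi_a|\xi_b\rangle$. Summing over $h$ for $\tau>0$, and continuing analytically, gives

$$G_\infty(\tau)=\sum_{a,b=1}^2\frac{\langle\xi_a|\xi_b\rangle}{4\sinh^2[(w_a-w'_b)/2]},\qquad w_{1,2}=\tau\pm i\sigma,\quad w'_{1,2}=\pm i\sigma'. \tag{15}$$

No denominator vanishes for real $\tau$. Each kernel is the derivative of $-\frac12\coth[(w_a-w_b')/2]$, and so integrates to $-1$. Therefore

$$0=\int_{-\infty}^\infty d\tau\,G_\infty(\tau)=-\|\xi_1+\xi_2\|^2. \tag{16}$$

The boundary value of $j$ is the boundary field corresponding to the state $\xi_1+\xi_2$, so it vanishes. Its Fourier modes give Eq. (11), which proves (B).

Commuting the conditions (11) for $k=1$ and $k=-1$ gives $(u,u)=0$. Thus $\Sigma_B^\perp$ is a null subspace, and $\Sigma_B$ has rank at least $c$. Discreteness is essential here: the Friedan–Janik states [13] have $\Sigma_B=0$ and a continuous spectrum.

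We call $B$ *linear* if $\Sigma_B$ lies in a $c$-dimensional null subspace ${\cal L}$. Then $\Sigma_B$ spans ${\cal L}$, so ${\cal L}$ is rational, and (11) holds for all $u\in{\cal L}$. These are the familiar generalized Dirichlet and Neumann conditions [14], whose form we recall.

The subspace ${\cal L}$ is the graph $p_L=Rp_R$ of an orthogonal matrix. With $\Lambda={\cal L}\cap\Gamma$,

$$|B\rangle=g_B\sum_{p\in\Lambda}a(p)\exp\Big(\sum_{k>0}\frac1kJ_{-k}\cdot R\bar J_{-k}\Big)|p\rangle. \tag{17}$$

The current Ward identities fix the two-point functions of vertex operators with charges in $\Lambda$. Clustering then gives $a(p)a(q)=\epsilon(p,q)a(p+q)$, with phases $\epsilon$ depending only on ${\cal L}$. Setting $q=-p$ and using conjugation shows that $|a(p)|=1$. Two solutions differ by a character of $\Lambda$, that is, by a $U(1)^{2c}$ symmetry. Poisson summation and the uniqueness of $\Omega$ give

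$$g_B^2={\rm vol}(\Lambda_L),\qquad Z_{BB}=\eta(q)^{-c}\sum_{v\in\Lambda_L^*}q^{v^2/2}. \tag{18}$$

Here $\Lambda_L$ is the projection of $\Lambda$ on $V_L$, $\Lambda_L^*$ is its dual, and vol is the volume of a unit cell. Every rational $c$-dimensional null subspace occurs, as a Dirichlet condition in a suitable dual description.

## 4. Multi-Channel Luttinger Liquids

It costs nothing to allow different Luttinger liquids, $\Gamma$ and $\Gamma'$, on the two sides of the line. An *elementary topological line* is an interface which folds to an elementary boundary condition of the product theory, and whose operator obeys

$$L'_kD=DL_k,\qquad \bar L'_kD=D\bar L_k. \tag{19}$$

This forces $c'=c$. We write $d=\langle0|D|0\rangle>0$. Our main result is:

**(I)** *For every elementary topological line there is a rational rotation $M:U\to U'$ such that, for all $u\in U$ and all $k$,*

$$(M_Lu_L)\cdot J'_k\,D=D\,u_L\cdot J_k,\qquad (M_Ru_R)\cdot\bar J'_k\,D=D\,u_R\cdot\bar J_k. \tag{20}$$

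*If $W=0$, the complete list of elementary topological lines is*

$$D=\sqrt{[\Gamma:\Gamma_M]}\ \sum_{p\in\Gamma_M}a(p)\,I_p,\qquad\Gamma_M=\Gamma\cap M^{-1}\Gamma', \tag{21}$$

*where $M:V\to V'$ is any rational rotation. Here $I_p:F_p\to F'_{Mp}$ is the unitary map which rotates the oscillators by $M$. The phases $a(p)$ are fixed up to a $U(1)^{2c}$ symmetry.*

To prove this, let $S$ be the set of pairs $(p;p')$ for which $D$ has a non-zero block from $F_p$ to $F'_{p'}$. Property (A), applied in the folded theory, says that $S$ is a group. Let ${\cal N}$ be the rational subspace of pairs $(u;u')$ with $(u,p)=(u',p')$ for all $(p;p')\in S$. For a pair in ${\cal N}$ define

$$X_k=u'_L\cdot J'_k\,D-D\,u_L\cdot J_k,\qquad\bar X_k=u'_R\cdot\bar J'_k\,D-D\,u_R\cdot\bar J_k. \tag{22}$$

Property (B), once unfolded, says that the current (12) is continuous across the line, so $X_k=\bar X_{-k}$. By (19), $[L_k,X_1]=-X_{k+1}$, whereas $[L_k,\bar X_{-1}]=0$. Hence all the $X_k$ vanish, and so do all the $\bar X_k$.

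The equation $X_0=0$ shows that $(u_L;u'_L)$ itself lies in ${\cal N}$. Moving two modes through $D$ in $\langle0|(u'_L\cdot J'_1)(u'_L\cdot J'_{-1})D|0\rangle$ gives $d\,u_L'^2=d\,u_L^2$. The same statements hold for the right-movers. It follows that ${\cal N}$ is the graph of a rational rotation $M:E\to E'$ between split rational subspaces, and that (20) holds for $u\in E$.

It remains to show that $E$ contains $U$, or equivalently that $E^\perp\subset W$. The real span of $S$ consists of all $(p;p')$ with $(u,p)=(Mu,p')$ for every $u\in E$. Let $p$ be a rational vector in $E^\perp$. Let $q$ be any rational vector of $V$, and $q_E$ its orthogonal projection on $E$. Then $(p;0)$ and $(q;Mq_E)$ are rational vectors in the span of $S$. Since $S$ is a group, we may multiply them by positive integers so that both lie in $S$. Their sum then lies in $S$ too.

Because $D$ commutes with $L_0$, Eq. (8) shows that $\frac12(r_L^2-r_L'^2)$ is an integer for each $(r;r')\in S$. Apply this to the sum of our two pairs, and subtract its values on the pairs separately. The result is

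$$p_L\cdot q_L\in\mathbb Z. \tag{23}$$

Undoing the rescaling, the vector $p_L\in V_L$ has a rational product with every rational $q$. So $p_L$ is rational, and therefore so is $p_R=p-p_L$. By the definition of $W$, $p\in W$. This proves $U\subset E$, and $U'\subset E'$ follows in the same way.

Now $E=U\oplus(E\cap W_L)\oplus(E\cap W_R)$, and likewise for $E'$. Both $M$ and its inverse preserve rational vectors of either chirality, so $M$ maps $E\cap W$ onto $E'\cap W'$. Being an isometry, it maps $U$ onto $U'$. This proves (20).

If $W=0$, then $M$ is defined on all of $V$ and the folded boundary condition is linear. Its lattice $\Lambda_L$ is isometric to $\Gamma_M$ with the norm $p_L^2+p_R^2$. In this norm $\Gamma$ has unit volume, so Eqs. (17) and (18) give (21). Conversely, the operators (21) are the lines of [6,7], obtained by gauging a finite group of shifts on one side. This completes the proof of (I).

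In particular, a liquid with $W=0$ has a topological interface with another Luttinger liquid if and only if their charge lattices are related by a rational rotation.

We now turn to fusion. We say that $B$ is *reached from $A$ by fusion* if it is an elementary component of $D|A\rangle$ for some line $D$, or is obtained after finitely many such steps. When $W\ne0$, result (I) does not list all the lines. It nevertheless gives a complete criterion:

**(II)** *In any Luttinger liquid, a linear fixed point $B$ is reached from a linear fixed point $A$ by fusion if and only if some rational rotation of $V$ takes ${\cal L}_A$ to ${\cal L}_B$.*

Given such a rotation, use the line (21). Its product with $|A\rangle$ is a sum of linear boundary states with subspace ${\cal L}_B$ [6]. A $U(1)^{2c}$ symmetry adjusts the phases of one of them to those of $B$.

For the converse we construct an invariant. For any elementary $B$, linear or not, define a matrix $R_B:V_R\to V_L$ by

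$$u\cdot R_Bv=g_B^{-1}\langle0|(u\cdot J_1)(v\cdot\bar J_1)|B\rangle. \tag{24}$$

For linear $B$ this is the matrix in (17). Let $C_B$ be its block from $U_R$ to $U_L$. We claim that if $D$ and $A$ are elementary and $D|A\rangle=\sum_i|B_i\rangle$, then each elementary component satisfies

$$C_{B_i}=M_LC_AM_R^{-1}. \tag{25}$$

Take $u\in U_L$ and $v\in U_R$, and form the hermitian fields $\Phi=(u\cdot J)(v\cdot\bar J)$ and $\Phi'=(M_Lu\cdot J)(M_Rv\cdot\bar J)$. By (20), a disc correlator of $\Phi'$ with $D|A\rangle$ is $d$ times the corresponding correlator of $\Phi$ with $|A\rangle$. Let $x=\langle\Phi\rangle_A$ and $x_i=\langle\Phi'\rangle_{B_i}$ in the middle of the strip; these numbers are real. Use zero, one and two insertions, separating the two as in (10). With $t_i=g_{B_i}/(dg_A)>0$ we get

$$\sum_it_i=1,\qquad\sum_it_ix_i=x,\qquad\sum_it_ix_i^2=x^2. \tag{26}$$

Thus $\sum_it_i(x_i-x)^2=0$, so every $x_i$ equals $x$. This is Eq. (25). The rotations $M$ form a group, so (25) persists through any number of steps, even if the intermediate fixed points are not linear.

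Now let $A$ and $B$ be linear, with $B$ reached from $A$. Extend $M$ by the identity on $W$, and set ${\cal L}_1=M{\cal L}_A$ and ${\cal L}_2={\cal L}_B$. Their orthogonal matrices $R_1$ and $R_2$ have the same block $C$. We must find a rational rotation of $W$ which takes ${\cal L}_1$ to ${\cal L}_2$.

Let $Y_{iL}$ and $Y_{iR}$ be the left and right projections of ${\cal L}_i\cap W$. Let $Z_{iL}$ and $Z_{iR}$ be their orthogonal complements in $W_L$ and $W_R$. All these subspaces are rational, and $R_i$ maps $Y_{iR}$ rationally onto $Y_{iL}$. The remaining part of $R_i$ is an orthogonal map

$$\begin{pmatrix}C&\kappa_i\\ \lambda_i&\mu_i\end{pmatrix}:\ U_R\oplus Z_{iR}\to U_L\oplus Z_{iL}. \tag{27}$$

If $\kappa_iz=0$, then $R_iz+z$ lies in ${\cal L}_i\cap W$, so $z\in Y_{iR}\cap Z_{iR}=0$. Thus $\kappa_i$ is injective, and similarly so is $\lambda_i^T$. Orthogonality gives

$$\kappa_i\kappa_i^T=1-CC^T,\qquad\lambda_i^T\lambda_i=1-C^TC,\qquad\lambda_i^T\mu_i=-C^T\kappa_i. \tag{28}$$

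The first two equations show that $\kappa_1^Tu\mapsto\kappa_2^Tu$ and $\lambda_1v\mapsto\lambda_2v$ define isometries $\rho_R$ from $Z_{1R}$ onto $Z_{2R}$ and $\rho_L$ from $Z_{1L}$ onto $Z_{2L}$. Using also the third equation and the injectivity of $\lambda_1^T$, we find

$$\kappa_2\rho_R=\kappa_1,\qquad\rho_L\lambda_1=\lambda_2,\qquad\rho_L\mu_1=\mu_2\rho_R. \tag{29}$$

For arbitrary linear maps $\rho_L$ and $\rho_R$, Eq. (29) says precisely that $1_U\oplus\rho_L\oplus\rho_R$ takes ${\cal L}_1\cap(U\oplus Z_{1L}\oplus Z_{1R})$ into ${\cal L}_2$. Both subspaces are rational. In rational bases this is therefore a system of inhomogeneous linear equations with rational coefficients. Its solution is unique, since $\kappa_2$ is injective and $\lambda_1$ is surjective. Hence $\rho_L$ and $\rho_R$ are rational.

Finally we use Witt's theorem [15]: isometric non-degenerate subspaces of a non-degenerate quadratic space over $\mathbb Q$ have isometric orthogonal complements. It provides a rational isometry $\nu_R:Y_{1R}\to Y_{2R}$. Put $\nu_L=R_2\nu_RR_1^{-1}$ on $Y_{1L}$. Then $1_U\oplus\rho\oplus\nu$ is a rational rotation taking ${\cal L}_1$ to ${\cal L}_2$, and (II) is proved.

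A rational rotation takes $\Lambda_A$ to a lattice commensurate with $\Lambda_B$. Eq. (18) then gives a simple necessary condition for two linear fixed points to be related by fusion:

$$g_B^2/g_A^2\in\mathbb Q. \tag{30}$$

This lets us say exactly when the doubt expressed in [3] is justified:

**(III)** *Fusion connects all the linear fixed points of a Luttinger liquid if and only if the bulk theory is rational.*

If $U=0$, the block $C$ is absent, and the construction above relates any two subspaces ${\cal L}$.

Conversely, suppose that all linear fixed points are connected. Choose a basis $e_i,f_i$ of $\Gamma$ with $(e_i,f_j)=\delta_{ij}$ and all other products zero. The $e_{iL}$ are a basis of $V_L$, so $f_{iL}=\sum_jT_{ij}e_{jL}$ for a real matrix $T$. Start from the null lattice spanned by $e_1,\ldots,e_c$. Each replacement below, with $t=0$ or $1$, gives another null lattice, and multiplies ${\rm vol}(\Lambda_L)$ by the absolute value of the number shown:

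$$\begin{array}{ll}e_1\to f_1:&T_{11},\\ e_1,e_2\to f_1+f_2,\ e_2-e_1:&T_{11}+T_{22}+T_{12}+T_{21},\\ e_1,e_2\to f_1+te_2,\ f_2-te_1:\quad&T_{11}T_{22}-T_{12}T_{21}+t(T_{12}-T_{21})+t^2.\end{array} \tag{31}$$

By (30) all these numbers are rational, and the same is true for any other choice of indices. Hence $T$ is rational. The $c$ rational vectors $f_i-\sum_jT_{ij}e_j$ span $V_R$. So $V_R$ and its complement $V_L$ are rational, and $U=0$.

## 5. Impurities in Spin-1/2 $xxz$ Chains: When Fusion Works

We can now answer the question left open in [3]: *the open and periodic fixed points are related by fusion if and only if $K$ is rational.* Indeed $g_O^2/g_P^2=K$, so the condition is necessary by (30). The rotation (6) shows that it is sufficient.

In the Heisenberg model, fusion gives the periodic state with nothing added. This is much more special: *a line with $D|O\rangle=|P\rangle$ exists if and only if $1/2K$ is an integer, and a line with $D|P\rangle=|O\rangle$ never exists.*

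Existence was shown in Section 2. For the converse, note that a boundary field of $A$ remains a boundary field when $D$ runs alongside the boundary [5]. Its dimension is unchanged, by (19). It is non-zero, because shrinking $D$ into the disc only multiplies its two-point function by $d$. Thus $D|A\rangle=|B\rangle$ requires every boundary dimension of $A$ to occur for $B$.

Suppose that $D|O\rangle=|P\rangle$. We already know that $K=a/b$, with $a$ and $b$ coprime positive integers. By (4) and (5),

$$\frac1{2K}=\frac{n^2}{4K}+Km^2+j \tag{32}$$

for some integers $n$, $m$ and $j\ge0$. This forces $|n|\le1$. For $|n|=1$ it reads $b^2=4a(am^2+bj)$, and for $n=0$ it reads $b^2=2a(am^2+bj)$. In either case $b$ is even and $a$ divides $b^2$, so $a=1$. Hence $1/2K$ is an integer. In the range $K\ge1/2$ of Eq. (1), only the Heisenberg point remains.

Suppose instead that $D|P\rangle=|O\rangle$. All dimensions of $O$ below $1/2K$ are integers, so the dimension $1/4K$ of $P$ must be an integer, and $K\le1/4$. But then the dimension $K$ of $P$ is below both $1$ and $1/2K$, and cannot occur for $O$.

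For the Heisenberg chain it was suggested in [3,16] that there are no fixed points besides the open and periodic ones. Properties (A) and (B) prove this, assuming only conservation of $S^z$: *if $\sqrt K$ is irrational, every elementary fixed point which conserves $S^z$ is open or periodic.* This includes $K=1/2$. Some restriction on $K$ is needed, since a barrier is partially transmitting at $K=1$.

Conservation of $S^z$ means that $n_+=0$ on $\Sigma_B$. By (B), the even current obeys a gluing condition, and hence so does its stress tensor. The boundary state must then also be conformally invariant for the odd boson alone, whose charges are

$$y_{L,R}=\frac1{\sqrt2}\left(\frac{n_-}{2\sqrt K}\pm\sqrt K\,m_-\right). \tag{33}$$

As in the analysis of a single boson [13], a charge can occur only if the left and right Fock spaces share an irreducible $c=1$ Virasoro representation. The Fock space of charge $y$ is irreducible, of weight $y^2/2$, unless $\sqrt2y$ is an integer. In that case it is a sum of representations of weights $(\sqrt2|y|+2j)^2/4$, with $j\geq0$; see [8], Eq. (4.12).

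There are thus two possibilities. The first is $y_L^2=y_R^2$, which means $n_-m_-=0$. The second is that $\sqrt2y_L$ and $\sqrt2y_R$ are both integers. Then $n_-/\sqrt K$ and $2\sqrt Km_-$ are integers, so $n_-=m_-=0$. We conclude that $\Sigma_B\subset{\cal L}_O\cup{\cal L}_P$. By (A), $\Sigma_B$ is a group, and a group cannot be the union of two proper subgroups. It therefore lies in one of the two planes, and $B$ is the corresponding linear fixed point.

Finally consider a junction of $c$ identical chains, so that $n$ and $m$ in (2) lie in $\mathbb Z^c$. With $M_\pm=(M_L\pm M_R)/2$, a rotation acts as

$$n\to M_+n+2KM_-m,\qquad m\to M_+m+\frac1{2K}M_-n. \tag{34}$$

For irrational $K$ we have $W=0$. By (I), the lines are then exactly those for which $M_+$, $KM_-$ and $M_-/K$ are rational matrices. If $K^2$ is also irrational this forces $M_-=0$. Every line then preserves the subspace $n=0$, and fusion applied to disconnected chains produces only disconnected chains.

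If $K^2$ is rational and $c\ge3$, let $M_L$ and $M_R$ rotate three of the chains about the axis $(1,1,1)$ through angles $\theta$ and $-\theta$, where

$$\cos\theta=\frac{1-3K^2}{1+3K^2},\qquad\sin\theta=\frac{2\sqrt3K}{1+3K^2}. \tag{35}$$

Then $M_+$ is rational, and $M_-$ is $2K/(1+3K^2)$ times an integer matrix, so (34) is rational. Starting from $R_O=-1$ we obtain $R=-M_LM_R^{-1}$, which is minus a rotation through $2\theta$. This fixed point conserves the total $S^z$, and it transmits spin between the chains because $0<\theta<\pi$.

In summary, fusion applied to open chains reaches a transmitting, spin-conserving fixed point precisely when $K$ is rational, for two chains, and precisely when $K^2$ is rational, for three or more.
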